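\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\U}{\Upsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Core}{\mathcal C}
\newcommand{\dom}[1]{\mathscr D(#1)}
\newcommand{\dU}{\mathsf d_\Upsilon}
\newcommand{\db}{\bar{\mathsf d}_\Upsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Orig}{\Omega_{\mathrm{rig}}}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{corollary}{Corollary}
\renewcommand{\thecorollary}{\Roman{corollary}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ese}[lem]{Example}
\newtheorem*{asm}{List of Assumptions}
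\renewcommand{\paragraph}[1]{\medskip\emph{#1}.\quad}

\begin{document}

\title[A Short Proof of Suzuki's Ergodicity Theorem]
{A Short Proof of Suzuki's Ergodicity Theorem for Number-Rigid Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Irreducibility, tail triviality, transportation distance, number rigidity}

\begin{abstract}
A theorem of Suzuki links three properties of a point process on $\R^n$:
\begin{enumerate}[(a)]
\item its tail $\sigma$-algebra is trivial;
\item any two events of positive probability are at finite transportation-type distance;
\item its gradient Dirichlet form is irreducible.
\end{enumerate}
We give an elementary proof of all four implications in that theorem. It uses no
quasi-continuous versions, maximal functions or Suslin sets, and it shows that the
hypothesis of quasi-regularity can be removed.
\end{abstract}

\maketitle

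\section{Introduction}

Whether infinitely many interacting Brownian particles relax to equilibrium can often be
read off from the equilibrium measure alone. Suzuki \cite{Suz24} made this precise by
comparing ergodicity with a zero--one law and with a property of optimal transport. In
this paper we derive that theorem from inner regularity and Tonelli's theorem.

\paragraph{Configuration spaces}
Let $\U$ be the space of locally finite point measures on $\R^n$, with multiple points
allowed, under the vague topology. The restriction of $\gamma\in\U$ to $E\subset\R^n$ is
written $\gamma_E$. Throughout, $\mu$ is a Borel probability measure on $\U$.

\paragraph{Interacting diffusions and ergodicity}
A system of diffusing particles with reversible measure $\mu$ is described by a Dirichlet
form $(\E,\F)$ on $L^2(\mu)$; see \cite{Osa96,AKR98}. The form is called
\emph{irreducible} if every $u\in\F$ with $\E(u)=0$ is $\mu$-a.e.\ constant. For a
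conservative form, the spectral theorem identifies this with the $L^2$-convergence of the
semigroup to the $\mu$-mean. Albeverio, Kondratiev and R\"ockner \cite{AKR98} related
irreducibility to extremality for Gibbs measures. Logarithmic interactions were treated by
Osada and Osada \cite{OO23} and by Suzuki \cite{Suz24}.

\paragraph{Optimal transport on $\U$}
A \emph{coupling} of $\gamma,\eta\in\U$ is a Borel measure $q$ on $\R^n\times\R^n$ with
marginals $\gamma$ and $\eta$. Its \emph{cost} is $\int|x-y|^2\dd q$. Let
$\dU(\gamma,\eta)\in[0,\infty]$ be the square root of the infimum of the costs, with
$\inf\varnothing=\infty$. Put $\db(\gamma,\eta):=\dU(\gamma,\eta)$ if $\gamma$ and $\eta$
agree outside a bounded set, and $\db(\gamma,\eta):=\infty$ otherwise. The distance
between two sets $A,B\subset\U$ is the essential infimum
\[
\db^\mu(A,B):=\sup\Bigl\{c\ge0:\ \inf_{\eta\in B}\db(\gamma,\eta)\ge c
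\ \text{ for $\mu$-a.e.\ }\gamma\in A\Bigr\}.
\]

\paragraph{Point processes}
The \emph{tail $\sigma$-algebra} $\mathscr T$ is the intersection, over bounded Borel sets
$E$, of the $\sigma$-algebras generated by $\gamma\mapsto\gamma_{E^c}$. The measure $\mu$
is \emph{tail trivial} if it takes only the values $0$ and $1$ on $\mathscr T$. It is
\emph{number rigid}, in the sense of Ghosh and Peres \cite{GP17}, if for each bounded
Borel set $E$ there is a set of full measure whose elements satisfy
\begin{equation}\tag{R}
\gamma_{E^c}=\eta_{E^c}\quad\Longrightarrow\quad\gamma(E)=\eta(E).
\end{equation}

\paragraph{Setting}
Fix compact convex domains $B_1\subset B_2\subset\cdots$ with union $\R^n$. Write
$\U(B_r)$ for the configurations in $B_r$, and $\U^k(B_r)$ for the \emph{sector} of those
with $k$ particles. Let $\mu_r^\eta$ be the conditional law of $\gamma_{B_r}$ given
$\gamma_{B_r^c}=\eta_{B_r^c}$. A function $w$ on $\U^k(B_r)$ is a symmetric function on
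$(B_r)^k$, and $\nabla w$ denotes its gradient in all $k$ variables.

\begin{asm}
The first three conditions are required for every $r\in\N$ and $\mu$-a.e.\ $\eta$.
\begin{itemize}[leftmargin=4.5em]
\item[(CAC$'$)] On each sector of positive mass, $\mu_r^\eta$ is equivalent to the image
of Lebesgue measure on $(B_r)^k$.
\item[(CC)] The form $\E_r^\eta(w):=\int|\nabla w|^2\dd\mu_r^\eta$ is closable in
$L^2(\mu_r^\eta)$ on the bounded functions of finite energy that are Lipschitz on each
sector. Its closure is denoted by $(\E_r^\eta,\dom{\E_r^\eta})$.
\item[(CI)] Every $w\in\dom{\E_r^\eta}$ with $\E_r^\eta(w)=0$ is $\mu_r^\eta$-a.e.\
constant on each sector.
\end{itemize}
Under (CAC$'$) and (CC), the forms $\E_r^\eta$ give rise to a form $(\E,\dom\E)$ on
$L^2(\mu)$ with square field $\Gamma$; the definition is recalled in \S\ref{s:forms}. Let
$\F\subset\dom\E$ be a closed \emph{Markovian} subspace, that is, one stable under
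$u\mapsto0\vee u\wedge1$. The last condition is the Rademacher-type property of $\F$.
\begin{itemize}[leftmargin=4.5em]
\item[(Rad)] Every bounded $\mu$-measurable $u\colon\U\to\R$ with $\Lip(u)<\infty$ belongs
to $\F$ and satisfies $\Gamma(u)\le\Lip(u)^2$.
\end{itemize}
Here $\Lip(u)$ is the infimum of the $L>0$ such that
$|u(\gamma)-u(\eta)|\le L\,\db(\gamma,\eta)$ for all $\gamma,\eta$.
\end{asm}

\paragraph{Main result}
The properties to be compared are:
\begin{enumerate}[(a)]
\item $\mu$ is tail trivial;
\item $\db^\mu(A,B)<\infty$ for all $\mu$-measurable $A$ and Borel $B$ with
$\mu(A)\mu(B)>0$;
\item $(\E,\F)$ is irreducible.
\end{enumerate}

\begin{theorem}\label{t:main}
For every Borel probability measure $\mu$ on $\U$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(b)} $\Longrightarrow$ \textup{(a)};
\item under \textup{(R)}, \textup{(a)} $\Longrightarrow$ \textup{(b)}.
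\end{enumerate}
If $\mu$ satisfies \textup{(CAC$'$)} and \textup{(CC)}, then for every closed Markovian
subspace $\F\subset\dom\E$:
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item under \textup{(CI)} and \textup{(R)}, \textup{(b)} $\Longrightarrow$ \textup{(c)};
\item under \textup{(Rad)}, \textup{(c)} $\Longrightarrow$ \textup{(b)}.
\end{enumerate}
\end{theorem}

This is \cite[Thm.~I]{Suz24} with one hypothesis fewer: there, (iii) also requires
$(\E,\F)$ to be quasi-regular. Composing the implications gives the same improvement of
\cite[Cor.~I]{Suz24}.

\begin{corollary}
Assume \textup{(CAC$'$)} and \textup{(CC)}. Under \textup{(CI)} and \textup{(R)}, tail
triviality implies irreducibility. Under \textup{(Rad)}, irreducibility implies tail
triviality.
\end{corollary}

\paragraph{Applications}
Suzuki \cite[\S\S5--6]{Suz24} applies the theorem to the $\mathrm{sine}_2$,
$\mathrm{Airy}_2$, Bessel and Ginibre processes. Assiotis and Suzuki \cite{AS26} have
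recently proved that $\mathrm{sine}_\beta$ is tail trivial for all $\beta>0$, and they
deduce ergodicity from \cite[Cor.~I]{Suz24}. We do not revisit the verification of the
hypotheses for these models.

\paragraph{Comparisons with \cite{Suz24} and \cite{OO23}}
The only earlier proof of the whole theorem known to us is Suzuki's. For
$\mathrm{sine}_2$, Osada and Osada give a shorter route from (a) to (c), but they consider
neither (b) nor a converse. The present proof relates to these as follows.
\begin{itemize}
\item \textbf{An indicator vs.\ the maximal function.}
For (iv), \cite{Suz24} bounds the distance from $B$ by the maximal function of Hino and
Ram\'irez, and relies on their results on its existence and finiteness
\cite[Thm.~1.2, Lem.~2.16]{HR03}. We estimate no distance. The indicator of the set where
the distance is finite has Lipschitz constant $0$, so (c) applies to it directly. For
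related links between finite-distance components and invariant sets, see
\cite[\S2]{DS21}.

\item \textbf{Averages vs.\ quasi-continuous versions.}
For (iii), \cite{Suz24} passes through (a). It turns a.e.\ identities into pointwise ones
by means of a quasi-continuous version, a nest, the full support of $\mu_r^\eta$ and a
diagonal selection. We replace the function by its sector averages, which satisfy the
identities everywhere, and apply (b) to level sets. The idea that a function of zero
energy is determined by conditioning data is taken from \cite[Thm.~4.5]{OO23}, and
conditioning on the particle number is classical for canonical Gibbs measures
\cite{Geo79,AKR98}. The argument of \cite{OO23} uses an integral representation of the
closed form. We need only one application of Tonelli's theorem on the core.

\item \textbf{Compact sets vs.\ Suslin sets.}
Our proof of (i), and the use of a tail hull in (ii), follow \cite{Suz24}. In (ii) and
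(iv), however, we first shrink $B$ to a compact set. The sets whose measurability is
needed are then countable unions of closed sets, and universal measurability plays no
part.
\end{itemize}

\paragraph{Organisation of the paper}
The proof consists of a lemma on compact sets (\S\ref{s:pre}), a proposition on functions
of zero energy (\S\ref{s:forms}), and four short deductions (\S\ref{s:proof}). The
examples in \S\ref{s:ex} concern the role of (R) and are not used in the proof. The
appendix checks the standard properties of $\dU$ and $\E$, so that only definitions are
taken from \cite{Suz24}.

\section{Preliminaries}\label{s:pre}

\subsection{Configuration space}
The space $\U$ is Polish \cite[Ch.~4]{Kal17}. Hence $\mu$ is inner regular
\cite[Thm.~17.11]{Kec95}: a Borel set of positive measure contains a compact set of
positive measure.

Write $p_r(\gamma):=\gamma_{B_r^c}$. As $B_r^c$ is open, $p_r$ is a continuous map into
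the configuration space over $B_r^c$ with its own vague topology. Every bounded set lies
in a simplex, and so, by convexity, in some $B_r$. Thus $\mathscr T$ is the intersection
of the decreasing $\sigma$-algebras $\sigma(p_r)$. Under (R), we fix a Borel set $\Orig$
of full measure on which (R) holds for all the sets $E=B_r$ simultaneously.

We take $\eta\mapsto\mu_r^\eta$ to be a Borel probability kernel depending only on
$p_r(\eta)$. The \emph{sections} of a function $u$ on $\U$ are
$u_r^\eta(\zeta):=u(\zeta+\eta_{B_r^c})$, $\zeta\in\U(B_r)$. By the definition of a
conditional law, every Borel $u\ge0$ satisfies
\begin{equation}\label{e:dis}
\int u\dd\mu=\int\Bigl(\int u_r^\eta\dd\mu_r^\eta\Bigr)\dd\mu(\eta).
\end{equation}

\subsection{Transportation distance}
The function $\dU$ is symmetric, satisfies the triangle inequality, and is lower
semicontinuous on $\U\times\U$ (see \cite[\S4]{RS99} or Lemma~\ref{l:d}). In particular,
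\[
\gamma\sim\eta\quad:\Longleftrightarrow\quad\db(\gamma,\eta)<\infty
\]
defines an equivalence relation. It satisfies
\begin{gather}
\gamma\sim\eta\quad\Longrightarrow\quad p_r(\gamma)=p_r(\eta)\ \text{ for all large }r,
\label{e:nec}\\
p_r(\gamma)=p_r(\eta)\ \text{ and }\ \gamma(B_r)=\eta(B_r)\ \text{ for some }r
\quad\Longrightarrow\quad\gamma\sim\eta.\label{e:suf}
\end{gather}
The first holds by definition. For the second, match the finitely many particles in $B_r$
and leave the others in place.

For $B\subset\U$, let $[B]:=\{\gamma:\gamma\sim\eta\text{ for some }\eta\in B\}$. This is
the set where $\inf_{\eta\in B}\db(\cdot,\eta)$ is finite, so
\begin{equation}\label{e:null}
\db^\mu(A,B)=\infty\quad\Longleftrightarrow\quad A\cap[B]\ \text{ is $\mu$-null}.
\end{equation}
To prove (b), it is therefore enough to show that $[B]$ contains a set of full measure
whenever $B$ is Borel and $\mu(B)>0$.

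\subsection{Hulls of compact sets}

\begin{lem}\label{l:hull}
Let $K\subset\U$ be compact. Then $T(K):=\bigcup_r p_r^{-1}(p_r(K))$ belongs to
$\mathscr T$, and $[K]$ is Borel.
\end{lem}

\begin{proof}
Since $p_r(K)$ is compact, $p_r^{-1}(p_r(K))\in\sigma(p_r)$. These sets increase with $r$,
so their union may be started at any index $s$. Thus $T(K)\in\sigma(p_s)$ for every $s$.

By \eqref{e:nec}, $[K]$ is the union over $r$ of the projections to $\U$ of the closed
sets
\[
\bigl\{(\gamma,\eta)\in\U\times K:\ p_r(\gamma)=p_r(\eta),\ \dU(\gamma,\eta)\le r\bigr\}.
\]
Each projection is closed because $K$ is compact.
\end{proof}

\section{Dirichlet forms}\label{s:forms}

In this section we assume (CAC$'$) and (CC).

\subsection{Truncated forms and their monotone limit}\label{s:def}
We recall the definition from \cite[\S3]{Suz24}. Let
$\Gamma_r(u)(\gamma):=\sum_{x\in\gamma_{B_r}}|\nabla_xu(\gamma)|^2$, where $\nabla_x$
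differentiates in the position of the particle at $x$. Fix \emph{cores}
$\Core_1\supset\Core_2\supset\cdots$, that is, subalgebras of $L^\infty(\mu)$ which are
dense in $L^2(\mu)$ and have the following properties. For $u\in\Core_r$, the function
$\Gamma_r(u)$ is defined a.e., $u_r^\eta\in\dom{\E_r^\eta}$ for $\mu$-a.e.\ $\eta$, and
\begin{equation}\label{e:core}
\E_r(u):=\int\E_r^\eta(u_r^\eta)\dd\mu(\eta)
\end{equation}
is finite; moreover, $(\E_r,\Core_r)$ is Markovian. The choice of cores is otherwise
arbitrary.

Let $(\E_r,\dom{\E_r})$ be the closure of $(\E_r,\Core_r)$, and extend $\Gamma_r$ to it by
continuity. Both $\E_r$ and $\Gamma_r$ increase with $r$, and one sets
\[
\E:=\sup_r\E_r,\qquad\Gamma:=\sup_r\Gamma_r,\qquad
\dom\E:=\Bigl\{u\in\bigcap_r\dom{\E_r}:\ \sup_r\E_r(u)<\infty\Bigr\}.
\]
Then $\E(u)=\int\Gamma(u)\dd\mu$. Lemma~\ref{l:form} records why these definitions make
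sense.

\subsection{Functions of zero energy}

\begin{prop}\label{p:zero}
Assume \textup{(CI)}. Let $u\colon\U\to\R$ be a Borel function in $\dom\E$ with $\E(u)=0$.
For each $r$, it agrees $\mu$-a.e.\ with a Borel function $v_r$ whose value at $\gamma$
depends only on $p_r(\gamma)$ and $\gamma(B_r)$.
\end{prop}

\begin{proof}
Since $\E_r(u)=0$ and $\Core_r$ is dense in $\dom{\E_r}$, there are Borel functions
$f_j\in\Core_r$ with $\|f_j-u\|_{L^2(\mu)}^2+\E_r(f_j)\le2^{-j}$. By \eqref{e:dis},
\eqref{e:core} and Tonelli's theorem,
\[
\int\sum_{j\ge1}\Bigl(\bigl\|(f_j)_r^\eta-u_r^\eta\bigr\|_{L^2(\mu_r^\eta)}^2
+\E_r^\eta\bigl((f_j)_r^\eta\bigr)\Bigr)\dd\mu(\eta)\le1.
\]
So, for $\mu$-a.e.\ $\eta$, the sections $(f_j)_r^\eta$ converge to $u_r^\eta$ in
$L^2(\mu_r^\eta)$ and their energies tend to $0$. In particular they are
$\E_r^\eta$-Cauchy. As $\E_r^\eta$ is closed, $u_r^\eta$ lies in its domain and has zero
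energy. By (CI), $u_r^\eta$ is a.e.\ constant on each sector.

Let $v_r$ be the sector average
\[
v_r(\gamma):=\frac1{\mu_r^\gamma(\U^k(B_r))}\int_{\U^k(B_r)}u_r^\gamma\dd\mu_r^\gamma,
\qquad k=\gamma(B_r),
\]
taken to be $0$ if the denominator vanishes or the integral is not absolutely convergent.
It is Borel and depends only on $p_r(\gamma)$ and $\gamma(B_r)$. A constant equals its
average, so $u_r^\eta=(v_r)_r^\eta$ holds $\mu_r^\eta$-a.e., for $\mu$-a.e.\ $\eta$. By
\eqref{e:dis}, $\mu(u\ne v_r)=0$.
\end{proof}

\section{Tail triviality, finite distance and irreducibility}\label{s:proof}

We now prove Theorem~\ref{t:main}.

\subsection{The proof of (i)}
Let $A\in\mathscr T$. For every $r$, membership of $\gamma$ in $A$ depends only on
$p_r(\gamma)$. By \eqref{e:nec}, $A\cap[A^c]=\varnothing$. Then \eqref{e:null} and (b)
give $\mu(A)\mu(A^c)=0$. \qed

\subsection{The proof of (ii)}
Let $B$ be Borel with $\mu(B)>0$, and choose a compact $K\subset B\cap\Orig$ with
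$\mu(K)>0$. By Lemma~\ref{l:hull}, $T(K)$ is a tail event. It contains $K$, so it has full
measure by (a). If $\gamma\in T(K)\cap\Orig$, then $p_r(\gamma)=p_r(\eta)$ for some $r$
and some $\eta\in K$. Rigidity gives $\gamma(B_r)=\eta(B_r)$, and $\gamma\sim\eta$ by
\eqref{e:suf}. Thus $[B]$ contains the set $T(K)\cap\Orig$ of full measure, which
proves~(b). \qed

\subsection{The proof of (iii)}\label{s:iii}
Let $u\in\F$ satisfy $\E(u)=0$. Choose a real-valued Borel representative, and take $v_r$
from Proposition~\ref{p:zero}. The Borel set
\[
\Omega:=\Orig\cap\bigcap_r\{u=v_r\}
\]
has full measure. Suppose that $\gamma,\eta\in\Omega$ and $\gamma\sim\eta$. By
\eqref{e:nec}, $p_r(\gamma)=p_r(\eta)$ for some $r$, and rigidity gives
$\gamma(B_r)=\eta(B_r)$. Hence
\[
u(\gamma)=v_r(\gamma)=v_r(\eta)=u(\eta).
\]
For $t\in\R$, the sets $A:=\Omega\cap\{u\le t\}$ and $B:=\Omega\cap\{u>t\}$ therefore
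satisfy $A\cap[B]=\varnothing$. By \eqref{e:null} and (b), one of them is null. So
$\mu(u\le t)\in\{0,1\}$ for every $t$, and $u$ is a.e.\ constant. \qed

\subsection{The proof of (iv)}
Let $B$ be Borel with $\mu(B)>0$, and choose a compact $K\subset B$ with $\mu(K)>0$. By
Lemma~\ref{l:hull}, $u:=\mathbf 1_{[K]}$ is Borel. Since $\sim$ is an equivalence
relation, $u(\gamma)=u(\eta)$ whenever $\db(\gamma,\eta)<\infty$. Thus $\Lip(u)=0$, and
(Rad) gives $u\in\F$ and $\E(u)=\int\Gamma(u)\dd\mu=0$. By (c), $u$ is a.e.\ constant, and
the constant is $1$ because $u=1$ on $K$. Thus $[B]$ contains the set $[K]$ of full
measure, which proves~(b). \qed

\section{Examples}\label{s:ex}

\begin{ese}[Rigidity cannot be omitted from (ii)]
Let $\mu$ be a Poisson measure whose intensity has finite positive total mass. A finite
configuration belongs to the same tail events as the empty one, so (a) holds. The events
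$\{\gamma(\R^n)=0\}$ and $\{\gamma(\R^n)=1\}$ have positive probability and are at
infinite distance, so (b) fails.
\end{ese}

\begin{ese}[Finite distance need not preserve the particle number]
On $\R$, let $\gamma:=\sum_{k\ge1}\delta_{\log k}$ and $\eta:=\gamma-\delta_0$. Moving
each $\log k$ to $\log(k+1)$ costs at most $\sum_k k^{-2}$. Hence $\gamma\sim\eta$,
although $\gamma(B_r)=\eta(B_r)+1$ whenever $p_r(\gamma)=p_r(\eta)$. So the converse of
\eqref{e:suf}, which is stated in \cite[\S2.4]{Suz24}, fails for such dense
configurations. Theorem~\ref{t:main} is unaffected, and we have not used that converse.
\end{ese}

\begin{ese}[Part (iii) without rigidity]
Join two points of a configuration when their distance is at most $\varepsilon$, and call
the connected components \emph{$\varepsilon$-clusters}. In (iii), one may replace (R) by
the condition that $\mu$-a.e.\ $\gamma$ has only finite $\varepsilon$-clusters for some
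$\varepsilon>0$.

Indeed, let $\gamma$ be such a configuration, let $p_r(\eta)=p_r(\gamma)$, and let $q$ be
a coupling of $\gamma$ and $\eta$ of finite cost. The $\varepsilon$-clusters $C$ of
$\gamma+\eta$ are still finite, since only finitely many points have been added to a
locally finite set. The total mass that $q$ carries between different clusters is at most
$\varepsilon^{-2}$ times its cost, hence finite. Therefore
\[
\gamma(B_r)-\eta(B_r)=\sum_C\bigl(\gamma(C)-\eta(C)\bigr)
=\sum_Cq(C\times C^c)-\sum_Cq(C^c\times C)=0.
\]
This equality was the only use of (R) in \S\ref{s:iii}.
\end{ese}

\appendix
\section{}

The following facts belong to the definitions of $\dU$ and $\E$. They are standard
(cf.\ \cite[Lem.~4.1]{RS99} and \cite[Prop.~V.3.1.1]{BH91}), and proofs are included for
completeness.

\begin{lem}\label{l:d}
The function $\dU$ satisfies the triangle inequality and is lower semicontinuous on
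$\U\times\U$.
\end{lem}

\begin{proof}
Let $q$ couple $\gamma,\eta$ and let $q'$ couple $\eta,\zeta$. Both are purely atomic. The
weights $q(\{(x,y)\})\,q'(\{(y,z)\})/\eta(\{y\})$, with $y$ an atom of $\eta$, define a
measure on triples. Its pair marginals are $q$, $q'$ and a coupling of $\gamma,\zeta$.
Minkowski's inequality for this measure gives the triangle inequality.

Now let $\gamma_j\to\gamma$ and $\eta_j\to\eta$, and let $q_j$ couple $\gamma_j,\eta_j$
with cost at most $c<\infty$. For compact $C$, the masses $q_j(C\times\R^n)=\gamma_j(C)$
are bounded. So a subsequence of $(q_j)$ converges vaguely to some $q$, whose cost is at
most $c$. Put $\chi_L(z):=0\vee(2-|z|/L)\wedge1$. For $0\le f\in C_c(\R^n)$, Chebyshev's
inequality gives
\[
\Bigl|\int f\dd\gamma_j-\int f(x)\chi_L(x-y)\dd q_j(x,y)\Bigr|\le\|f\|_\infty\,c/L^2.
\]
Letting $j\to\infty$ and then $L\to\infty$ shows that the first marginal of $q$ is
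$\gamma$. Likewise the second is $\eta$. Hence $\dU(\gamma,\eta)^2\le c$.
\end{proof}

\begin{lem}\label{l:form}
In the setting of \S\ref{s:def}, the form $(\E_r,\Core_r)$ is closable and $\Gamma_r$
extends continuously to $\dom{\E_r}$. Both $\E_r$ and $\Gamma_r$ increase with $r$, and
$\E(u)=\int\Gamma(u)\dd\mu$ on $\dom\E$.
\end{lem}

\begin{proof}
Let $(f_j)\subset\Core_r$ be $\E_r$-Cauchy with $f_j\to0$ in $L^2(\mu)$. To show that
$\E_r(f_j)\to0$, we may pass to a subsequence with
$\sum_j\bigl(\|f_j\|_{L^2(\mu)}+\E_r(f_{j+1}-f_j)^{1/2}\bigr)<\infty$. By \eqref{e:dis},
\eqref{e:core} and the Cauchy--Schwarz inequality, the corresponding series for the
sections converges for a.e.\ $\eta$. Since $\E_r^\eta$ is closed, $(f_j)_r^\eta\to0$ in
its form norm. Fatou's lemma gives $\E_r(f_j)\le\liminf_l\E_r(f_j-f_l)$, which tends to
$0$ as $j\to\infty$.

For $u\in\Core_r$, both $(\Gamma_r(u))_r^\eta$ and $|\nabla u_r^\eta|^2$ are the sum of
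the squared gradients in the particles inside $B_r$. So $\E_r(u)=\int\Gamma_r(u)\dd\mu$ by
\eqref{e:dis}. The bound
$|\Gamma_r(u)^{1/2}-\Gamma_r(v)^{1/2}|\le\Gamma_r(u-v)^{1/2}$ extends $\Gamma_r$, and this
identity, to $\dom{\E_r}$. For $r\le s$ we have $\Gamma_r\le\Gamma_s$ on
$\Core_s\subset\Core_r$. By approximation, $\dom{\E_s}\subset\dom{\E_r}$ and the
inequality persists on $\dom{\E_s}$. Monotone convergence gives the last claim.
\end{proof}

\end{document}
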